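\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact superflows of spin-orbit-coupled Bose-Einstein condensates in optical lattices with general interactions and detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all nonlinear Bloch waves with finitely many harmonics for a spin-orbit-coupled condensate in a sinusoidal lattice, allowing arbitrary interaction constants and detuning. They include current-carrying states for asymmetric interactions and states inside the Brillouin zone. For asymmetric interactions they exist only on explicit ellipses in the plane of detuning and lattice depth, so there is no generic solution of this type. We prove that generic current-carrying zone-edge states nevertheless exist in an explicit range of asymmetry, and that the lowest band develops a swallowtail. For miscible interactions, the nodeless lowest-band solutions are Landau stable above a finite interaction strength. For SU(2)-symmetric interactions, we give a parameter region in which no interaction strength stabilizes the zone-edge flow.
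\end{abstract}
\maketitle

\section{Introduction}

Raman beams couple the momentum of an atom to its internal state, and so produce spin-orbit (SO) coupling in a Bose-Einstein condensate (BEC) \cite{Lin}. The resulting superfluid lacks Galilean invariance and has stripe and polarized phases \cite{Li}. In an optical lattice, the stability of its Bloch waves has been measured \cite{Hamner} and its ground-state phases have been calculated \cite{Chen,Martone}. The stability of the related Rabi-coupled lattice system has been studied numerically \cite{He}.

Exact solutions are a useful guide to such systems. For one component, Bronski \emph{et al.} found a current-carrying state whose mean field cancels the sinusoidal potential \cite{Bronski}. It lies on the swallowtail, or loop, of the lowest band \cite{Wu,Diakonov,Machholm}, which can be understood in terms of two energy minima and a saddle \cite{Mueller}. The cancellation idea extends to mixtures without SO coupling \cite{Kostov,Bradley}. With SO coupling, particular solutions for equal intraspecies interactions were proposed in Refs.~\cite{Wei,IJTP}.

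The closest work is that of Luo \emph{et al.} \cite{Luo}. They cancelled the lattice with two degenerate plane waves and obtained a pair of zone-edge superflows for $g_{11}=g_{22}=g_{12}$ and zero detuning. For $g_{11}=g_{22}\ne g_{12}$ they found one currentless state at a special lattice depth, and left generic solutions as an open problem. They also conjectured a loop in the band, and examined stability numerically.

In this paper we remove both restrictions and show that the resulting list of solutions is complete (Theorem 1). We then establish the variational character of these states (Theorem 2), the conjectured loop and the generic asymmetric superflows (Theorem 3), and conditions for Landau stability and instability (Theorem 4). All results are analytical, and the proofs are collected in the Appendix.

\section{Model equation}

In the units of Ref.~\cite{Luo}, the stationary Gross-Pitaevskii equation for $\psi=(\psi_1,\psi_2)^T$ is
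\begin{align}
\mu\psi&=[H_\delta+V_0\sin^2x+\mathrm{diag}(G\bn)]\psi,\label{GP}\\
H_\delta&=\frac{\hat p^2}{2}+(k_0\hat p+\delta)\sigma_z+\frac\Omega2\sigma_x .
\end{align}
Here $\hat p=-i\partial_x$, $\bn=(n_1,n_2)^T$ with $n_j=|\psi_j|^2$, and $G=(g_{ij})$ is any real symmetric matrix. The SO coupling $k_0$, the Raman coupling $\Omega$ and the depth $V_0$ are positive, and $2\delta$ is the detuning.

We write $n=n_1+n_2$ and $s=n_1-n_2$, and denote the average over a cell by $\av{\cdot}$. A Bloch function of quasimomentum $k$ satisfies $\psi(x+\pi)=e^{i\pi k}\psi(x)$ and is normalized by $\av n=1$. The zone edge is $k=1$. Bloch waves are the critical points of
\begin{equation}
\mathcal E=\av{\psi^\dagger(H_\delta+V_0\sin^2x)\psi+\tfrac12\bn\cdot G\bn}
\end{equation}
among such functions, and the minimum at given $k$ defines the lowest band $E(k)$. The current is
\begin{equation}
J=\av{\psi^\dagger\hat J\psi},\qquad \hat J=\hat p+k_0\sigma_z .
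\end{equation}
We also use $\bn\cdot G\bn=g_nn^2+2g_{ns}ns+g_ss^2$, where
\begin{equation}
g_{n,s}=\frac{g_{11}+g_{22}\pm2g_{12}}4,\qquad g_{ns}=\frac{g_{11}-g_{22}}4 .
\end{equation}
The interaction is SU(2) symmetric when $g_s=g_{ns}=0$.

\section{Exact nonlinear Bloch waves}

Let $\xi\ne\pm1$ and $R$ be real numbers satisfying
\begin{equation}
g_{ns}=\xi g_s,\qquad R^2=k_0^2+\frac{\Omega^2}{4(1-\xi^2)},\label{xiR}
\end{equation}
and define
\begin{align}
\kappa&=k_0\xi,\qquad \bar g=g_n-\xi^2g_s,\nonumber\\
t_\pm&=\frac{2(1+\xi)(R\pm k_0)}{\Omega},\label{defs}\\
S&=\frac{\Omega}{\sqrt{\Omega^2+4k_0^2(1-\xi^2)^2}}.\nonumber
\end{align}
Let $u_\pm$ be real unit spinors proportional to $(1,-t_\pm)^T$, with signs chosen so that $u_+\cdot u_->0$. This overlap equals $S$. Consider
\begin{equation}
\psi=C_+u_+e^{i(\kappa+1)x}+C_-u_-e^{i(\kappa-1)x},\label{sol}
\end{equation}
with real $C_\pm$ and $C_+^2+C_-^2=1$. Put $D=C_+^2-C_-^2$ and $\eta=2C_+C_-$, so that $D^2+\eta^2=1$.

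\medskip\noindent\textbf{Theorem 1.} \emph{Up to a constant phase, the Bloch waves of Eq.~\eqref{GP} with finitely many Fourier modes are exactly the states \eqref{sol} for which}
\begin{align}
V_0&=2\bar gS\eta,\label{condV}\\
\delta&=\xi(R-k_0^2)+g_s(1-S^2)\Big(\frac{DR}{k_0}-\xi\Big).\label{condd}
\end{align}
\emph{If $g_s\ne0$, the same list contains every Bloch wave whose densities $n_1,n_2$ are trigonometric polynomials, whatever its phases.}\medskip

The last sentence covers the amplitude-phase ansatz $\psi_j=(A_j+B_j\sin^2x)^{1/2}e^{i\Theta_j(x)}$ with arbitrary $\Theta_j$. The state \eqref{sol} has $k=1+\kappa$ and
\begin{align}
n&=1+S\eta\cos2x,\nonumber\\
m\equiv\av s&=-\xi S^2-(1-S^2)DR/k_0,\nonumber\\
J&=\kappa(1-S^2)+D[1-R(1-S^2)],\label{obs}\\
\mu&=\tfrac12(1+\kappa^2+V_0)-R+g_n+g_{ns}m.\nonumber
\end{align}

For SU(2) interactions, $g_{ij}=g$, the parameter $\xi$ is fixed only by $\delta=\xi(R-k_0^2)$. This equation has a root with $|\xi|<1$ and $R>0$ for every $\delta$, because $R\to\infty$ as $|\xi|\to1$. Hence a degenerate pair, with $D=\pm\sqrt{1-\eta^2}$, exists at every detuning when $V_0<2|g|S$. The pair of Ref.~\cite{Luo} is the case $\xi=0$, $R>0$; in the notation used there, $S=\sin\theta$ and $\eta=1/\tilde g$. Even at $\delta=0$ there are further pairs, with $R=k_0^2$ and
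\begin{equation}
\kappa^2=k_0^2-\frac{\Omega^2}{4(k_0^2-1)},
\end{equation}
whenever the right side is positive. They generally lie inside the zone and need not belong to the lowest band.

For $g_s\ne0$, the interactions alone fix the quasimomentum:
\begin{equation}
k=1+k_0\frac{g_{11}-g_{22}}{g_{11}+g_{22}-2g_{12}} .
\end{equation}
Here $\bar g=\det G/(4g_s)$. Solutions exist in particular whenever $\det G\ne0$ and $(g_{11}-g_{12})(g_{22}-g_{12})>0$, which is the condition $|\xi|<1$. Since $D^2+\eta^2=1$, Eqs.~\eqref{condV} and \eqref{condd} describe an ellipse in the $(\delta,V_0)$ plane for each root $R\neq0$. For $g_{11}=g_{22}$ and $R>0$ it is
\begin{equation}
\left[\frac{2R\delta}{k_0(g_{11}-g_{12})}\right]^2+\left[\frac{2RV_0}{\Omega(g_{11}+g_{12})}\right]^2=1,\label{ellipse}
\end{equation}
and the current is $D(1-k_0^2/R)$.

The asymmetric state of Ref.~\cite{Luo} is the point $\delta=0$ of this ellipse. Theorem 1 shows that, at $\delta=0$ and $g_{11}=g_{22}\ne g_{12}$, no state with trigonometric-polynomial densities carries a current. It also excludes the state proposed for these couplings in Ref.~\cite{Wei}. After a gauge transformation that state has $\kappa^2=k_0^2+\Omega^2/4$, where the two densities oscillate in antiphase and cannot cancel the lattice for both components.

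The detuning condition can also be met by moving the lattice, as in Ref.~\cite{Hamner}. A Galilean transformation turns a lattice velocity $v_L$ into the shift $\delta\to\delta+k_0v_L$. Thus a state on the ellipse is exact at any detuning, in a lattice moving at the corresponding velocity.

We next locate these states in the band structure. In the state \eqref{sol}, the operator in Eq.~\eqref{GP} minus $\mu$ has constant coefficients:
\begin{equation}
L=H_{\tilde\delta}-\epsilon,\quad \tilde\delta=\xi(R-k_0^2),\quad \epsilon=\frac{1+\kappa^2}2-R.\label{L}
\end{equation}
Let $\Delta$ be the lowest eigenvalue of $L$ on Bloch functions with $k=1+\kappa$ orthogonal to the two plane waves in Eq.~\eqref{sol}. Then $\Delta>0$ exactly when $|\xi|<1$, $R>0$ and
\begin{equation}
(l+2\kappa)^2>1+4k_0^2-4R\quad\text{for all odd }|l|\ge3.\label{gap}
\end{equation}
For $\xi=0$ this reads $k_0^2<R+2$, which holds for all $k_0\le2$. In that case $\Delta=\min\{2R,\,4+R-\sqrt{R^2+8k_0^2}\}$.

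\medskip\noindent\textbf{Theorem 2.} \emph{Let a state of Theorem 1 have $\Delta>0$, $\bar g>0$ and $g_s\ge0$. Then it is a global minimizer of $\mathcal E$ at its quasimomentum. Up to a phase it is the only one if $g_s>0$. If $g_s=0$, the only other one is its partner with $D\to-D$. If $g_s>0$ or $D\ne0$, it continues to a locally unique family of Bloch waves that is analytic in $k,\delta,V_0$ and all $g_{ij}$.}\medskip

Near these points of the ellipse, generic solutions are therefore convergent power series about Eq.~\eqref{sol}. For $g_s=0$, the band $E(k)$ has a corner at $k=1+\kappa$ whenever the two partners have different currents.

We now turn to the loop at the zone edge. Take as reference the SU(2) model with $g>0$, $\xi=0$ and $R>0$, and set
\begin{equation}
\eta=\frac{V_0}{2gS},\qquad v=1-\frac{k_0^2}R,\qquad q=k-1 .
\end{equation}
Here $\eta$ may exceed 1. For $\eta<1$ the two exact states carry the currents $\pm\bar J$, where $\bar J=|v|\sqrt{1-\eta^2}$. For general $G$ and $\delta$, let $\gamma=\max_{ij}|g_{ij}-g|<g/2$ and define
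\begin{align}
\Lambda&=2|\delta|+\gamma(1+S^2\eta^2),\nonumber\\
B&=\frac{S^2(1-\eta)^2}{4[(g-2\gamma)^{-1}+b^2/\Delta]},\label{B}\\
b&=2+\frac{S\Gamma}{2|v|},\qquad \Gamma=|v|+2k_0+\sqrt{1+k_0^2+2\Delta}.\nonumber
\end{align}

\medskip\noindent\textbf{Theorem 3.} \emph{Assume $\Delta>0$ and $v\ne0$.}

\emph{(a) Let $g_{ij}=g$ and $\delta=0$. For $\eta$ near 1, the Bloch waves close to the threshold state $D=0$ form one analytic curve,}
\begin{equation}
q=-a(Z,\eta)\,Z\,(Z^2+\eta^2-1),\qquad a(0,1)\ne0,\label{curve}
\end{equation}
\emph{where $Z$ is the population difference of the two plane waves. It has no fold for $\eta\ge1$. For $\eta<1$ it has two folds and its energy forms a swallowtail. The width of the swallowtail is asymptotically proportional to $(1-\eta^2)^{3/2}$, and its crossing point is the exact pair. The swallowtail persists under small changes of $\delta$ and $G$.}

\emph{(b) Let $\eta<1$ be arbitrary and $\Lambda<B$. For $|q|\bar J<B-\Lambda$ there are at least three distinct Bloch waves: two local minimizers, with $J>q$ and $J<q$, and a third of higher energy. The band $E(k)$ has a corner at some $|q|\le\Lambda/\bar J$. If $g_{11}=g_{22}$ and $\delta=0$, it has a corner at the zone edge, where two degenerate global minimizers carry opposite nonzero currents.}\medskip

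Part (a) confirms the loop conjectured in Ref.~\cite{Luo}. Part (b) supplies the generic asymmetric zone-edge superflows: it requires only an inequality, and assumes neither a shallow lattice nor a weak mean interaction $g$.

\section{Stability}

A Bloch wave is Landau stable if the second variation
\begin{equation}
Q[\phi]=\int\Big(\phi^\dagger L\phi+\tfrac12\boldsymbol\rho\cdot G\boldsymbol\rho\Big)dx,\quad \rho_j=2\re\psi_j^*\phi_j,\label{Q}
\end{equation}
is nonnegative for all $\phi\in H^1(\mathbb R)$. This tests perturbations of every wavelength, and it implies that all Bogoliubov frequencies are real \cite{Wu}.

For a state of Theorem 1, let $\nu=\min_{j,x}n_j(x)$. It is positive unless $|C_+u_{+j}|=|C_-u_{-j}|$ for some $j$, which excludes at most two values of $D$. When $\nu,\Delta>0$, define $\beta=\Delta S^2\nu/4$ and
\begin{equation}
g_L=\frac1{2\nu^2}\left[(1+2k_0)\sqrt{4+\frac{2\Omega}\beta}+\frac{\Omega}{\sqrt{2\beta}}\right]^2.\label{gL}
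\end{equation}

\medskip\noindent\textbf{Theorem 4.} \emph{(a) A state of Theorem 1 with $\Delta>0$ and $\nu>0$ is Landau stable if the smallest eigenvalue of $G$ exceeds $g_L$. So are all sufficiently close members of its analytic family.}

\emph{(b) For SU(2) interactions, the zone-edge states with $\xi=0$ and $R>0$ are Landau unstable, whatever the value of $g$, if}
\begin{equation}
\Big(1-\frac{k_0^2}R\Big)^2(1-\eta^2)>\frac{\Omega^2}{R}.\label{unst}
\end{equation}

Part (a) concerns miscible interactions with $g_{12}<\min(g_{11},g_{22})$. Multiply such a positive definite $G$ by $\lambda$, and adjust $\delta$ according to Eq.~\eqref{condd}. If $V_0$ is multiplied by $\lambda$ as well, $\psi$ does not change and $Q$ increases with $\lambda$. There is then a finite $\lambda_c$ such that the state is stable for $\lambda>\lambda_c$ and unstable for $\lambda<\lambda_c$. If instead $V_0$ is fixed, then $\eta\to0$ and $g_L$ stays bounded, so the state is again stable for large $\lambda$.

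Part (b) shows that SU(2) interactions behave differently. Reference~\cite{Luo} found Landau stability at large $g$ for $k_0=0.9$ and $\Omega=0.3$, where Eq.~\eqref{unst} does not hold. This finding does not extend to all couplings. For $k_0=0.4$ and $\Omega=0.3$, also used there, $v^2\approx0.39$ exceeds $\Omega^2/R\approx0.21$. At fixed $V_0$, the flow is then unstable for all large $g$. The destabilizing perturbation is a spin wave that leaves the total density unchanged to first order, so only a spin-dependent interaction can raise its energy.

\section{Conclusions}

We have classified the finite-harmonic Bloch waves of an SO-coupled BEC in a sinusoidal lattice for all interactions and detunings. With asymmetric interactions, these closed-form superflows require one explicit tuning of the detuning or the lattice velocity. Generic zone-edge superflows exist without tuning in the range of Theorem 3. We have also proved that a swallowtail appears, and that sufficiently strong miscible interactions stabilize the nodeless exact flows of the lowest band.

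Some limits should be noted. The constants $B$ and $g_L$ are sufficient and are not optimal. Far from threshold we prove three coexisting states and a corner, but not that they lie on a single curve. Theorem 1 does not exclude special-function solutions whose densities have infinitely many harmonics.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{1. Proof of Theorem 1}

Put $W_j=V_0\sin^2x+(G\bn)_j$ and $\Pi_{1,2}=\hat p\pm k_0$. Equation \eqref{GP} reads
\begin{equation}
\big(\tfrac12\Pi_j^2+W_j+c_j\big)\psi_j=-\tfrac\Omega2\psi_{3-j},\label{comp}
\end{equation}
with real constants $c_j$. Neither component vanishes identically, since $\Omega\ne0$. The degree of a real trigonometric polynomial $f$ means its highest frequency, here an even integer. Its Fourier coefficients are denoted by $\hat f(l)$.

\emph{Step 1: the potentials $W_j$ are constant.} Let $a_j\le b_j$ be the extreme frequencies of $\psi_j$. Then $n_j$ has degree $w_j=b_j-a_j$. Suppose that $W_1$ has degree $d>0$. By Eq.~\eqref{comp}, $a_2=a_1-d$ and $b_2=b_1+d$, so $w_2=w_1+2d\ge4$. Then $W_2$ is constant, since otherwise the same argument would give $w_1>w_2$.

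The top harmonic of $n_2$ can drop out of $W_2$ only if $g_{22}=0$. Cancelling the lattice in $W_2$ then requires $g_{12}\ne0$. But then $W_1$ has degree $w_2>d$, a contradiction. The same argument applies with the components exchanged.

\emph{Step 2: there are exactly two modes.} Now $\psi$ solves $H_{\tilde\delta}\psi=\epsilon\psi$ for some constants $\tilde\delta$ and $\epsilon$. Its coefficient at frequency $p$ is a multiple of $(1,-t_p)^T$, where $t_p$ is real and nonzero and
\begin{align}
k_0p+\tilde\delta&=\tfrac\Omega4(t_p-t_p^{-1}),\nonumber\\
\tfrac12p^2-\epsilon&=\tfrac\Omega4(t_p+t_p^{-1}).\label{tp}
\end{align}
At least two modes are needed to cancel the lattice. Let $p<p'$ be the extreme frequencies and $\tau=t_pt_{p'}$. The first equation shows that $\tau\ne-1$, because $k_0p\ne k_0p'$.

The top harmonic of $\bn$ is a nonzero multiple of $(1,\tau)^T$. If $p'-p>2$, Step 1 gives both $G(1,\tau)^T=0$ and $G\hat\bn(2)=\frac{V_0}4(1,1)^T$. The kernel and range of a symmetric matrix are orthogonal, so $\tau=-1$, which is impossible. Hence the frequencies are $p_\pm=\kappa\pm1$ for some $\kappa$.

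\emph{Step 3: the parameters.} Write $t_\pm=t_{p_\pm}$. Subtracting Eqs.~\eqref{tp} at the two frequencies gives
\begin{align}
2k_0&=\tfrac\Omega4(t_+-t_-)(1+\tau^{-1}),\nonumber\\
2\kappa&=\tfrac\Omega4(t_+-t_-)(1-\tau^{-1}).
\end{align}
Define $\xi=(\tau-1)/(\tau+1)$, which differs from $\pm1$. Then $\kappa=k_0\xi$ and $t_+-t_-=4k_0(1+\xi)/\Omega$. Defining $R$ by $t_++t_-=4R(1+\xi)/\Omega$ gives $t_\pm$ as in Eq.~\eqref{defs}. The relation $t_+t_-=(1+\xi)/(1-\xi)$ is the second of Eqs.~\eqref{xiR}. It follows that
\begin{align}
\tfrac\Omega4(t_\pm-t_\pm^{-1})&=\xi R\pm k_0,\nonumber\\
\tfrac\Omega4(t_\pm+t_\pm^{-1})&=R\pm\kappa,
\end{align}
so Eqs.~\eqref{tp} are equivalent to Eq.~\eqref{L}. The spinor matrix elements are
\begin{align}
(u_+\cdot u_-)^2&=\frac{(1+\tau)^2}{(1+\tau)^2+(t_+-t_-)^2}\nonumber\\
&=S^2=\frac{R^2-k_0^2}{R^2-\kappa^2},\nonumber\\
u_+\cdot\sigma_zu_-&=-\xi S,\\
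u_\pm\cdot\sigma_zu_\pm&=-\frac{\xi R\pm k_0}{R\pm\kappa}=-\xi S^2\mp(1-S^2)\frac R{k_0}.\nonumber
\end{align}
For amplitudes $C_\pm$ that are a priori complex, they give
\begin{align}
n&=1+2S\re(C_+C_-^*e^{2ix}),\nonumber\\
s&=m-\xi(n-1),
\end{align}
with $m$ as in Eq.~\eqref{obs}. On the other hand,
\begin{equation}
W_{1,2}=V_0\sin^2x+g_nn+g_{ns}s\pm(g_{ns}n+g_ss).\label{W}
\end{equation}
Both potentials are constant exactly when $g_{ns}=\xi g_s$ and $4\bar gSC_+C_-^*=V_0$. Thus $C_\pm$ are real up to a common phase, and Eq.~\eqref{condV} holds.

The constant parts of Eq.~\eqref{W} give $\tilde\delta=\delta+g_{ns}+g_sm$, which is Eq.~\eqref{condd}, and they give $\mu$. The current is $J=\kappa+D+k_0m$. Each of these steps is reversible, so the conditions are also sufficient.

\emph{Step 4: trigonometric-polynomial densities.} Assume only that $n_1,n_2$ are trigonometric polynomials. Equation \eqref{comp} is then a linear system with entire coefficients. Hence $\psi_j=e^{ikx}\varphi_j(z)$, with $z=e^{2ix}$ and $\varphi_j$ holomorphic for $z\ne0$. Gronwall's inequality along vertical lines gives $\log|\varphi_j|\le C(|z|^M+|z|^{-M})$ for some $C$ and $M$.

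The identity $\varphi_j(z)\varphi_j(1/z^*)^*=n_j$ shows that $\varphi_j$ has finitely many zeros. So $\varphi_j=P_je^{h_j}$, with $P_j$ a Laurent polynomial and $h_j$ holomorphic for $z\neq0$. The upper bound on $\re h_j$ bounds its Fourier coefficients on large and small circles, and makes $h_j$ a Laurent polynomial.

By Eq.~\eqref{comp}, $e^{h_2-h_1}$ is rational, so $h_2-h_1$ is constant. Similarly, the identity for $n_1$ makes $\re h_1$ constant on $|z|=1$. Therefore $\psi=e^{i\Theta}\chi$, where $\Theta$ is a real trigonometric polynomial and $\chi$ has finitely many modes.

Suppose that $A=\Theta'$ has degree $d\ge2$. Put $U_j=W_j+A^2/2+c_j$. Then
\begin{equation}
\big[\tfrac12\Pi_j^2+\tfrac12(\Pi_jA+A\Pi_j)+U_j\big]\chi_j=-\tfrac\Omega2\chi_{3-j}.
\end{equation}
Let $[a_j,b_j]$ now be the frequency range of $\chi_j$. If $\deg U_j>d$, the left side extends this range at both ends. If $\deg U_j\le d$, its coefficients at $b_j+d$ and $a_j-d$ vanish only if, respectively,
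\begin{align}
\hat U_j(d)+\hat A(d)(b_j\pm k_0+d/2)&=0,\nonumber\\
\hat U_j(d)+\hat A(d)(a_j\pm k_0-d/2)&=0,
\end{align}
with the upper sign for $j=1$. These two equations are incompatible.

So each range extends beyond the other at one end at least, and hence at exactly one end. This forces $\deg U_j\le d$, and the ranges are translates by $d$, with a common width $w$. It follows that $\deg W_j=2d\ge4$, so $w\ge2d$, while $\deg(W_1-W_2)\le d$.

The local current $An+\re\chi^\dagger\hat J\chi$ is constant. Its harmonic $w+d$ gives $\hat n(w)=0$, so $\hat s(w)=2\hat n_1(w)\ne0$. If $g_s\ne0$, Eq.~\eqref{W} then gives $\deg(W_1-W_2)=w>d$, a contradiction. Hence $A=0$, and Steps 1--3 apply. $\square$

\subsection*{2. Proof of Eq.~\eqref{gap} and Theorem 2}

At frequency $p$,
\begin{equation}
4\det L=[(p-\kappa)^2-1][(p+\kappa)^2-1+4R-4k_0^2].
\end{equation}
The modes $p_\pm$ lie on the lower branch exactly when $t_\pm>0$, that is, when $|\xi|<1$ and $R>0$. Equation \eqref{gap} says that $\det L>0$ at all other frequencies $p=\kappa+l$. Suppose both eigenvalues were negative at such a $p$. Each branch would then have a zero on each side of $p$. These exhaust the four roots, so $p_-<p<p_+$, which is false. This proves the criterion for $\Delta>0$.

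Let $\psi'$ be another normalized Bloch function with the same $k$ and densities $n',s'$. Expanding the interaction about $\psi$ gives the exact identity
\begin{align}
\mathcal E[\psi']-\mathcal E[\psi]={}&\av{\psi'^\dagger L\psi'}+\tfrac{\bar g}2\av{(n'-n)^2}\nonumber\\
&+\tfrac{g_s}2\av{[s'-s+\xi(n'-n)]^2}.\label{sos}
\end{align}
All terms are nonnegative. Equality requires $\psi'\in\ker L$ and $n'=n$, so $\psi'$ has the same $\eta$ and $D'=\pm D$. If $g_s>0$ it also requires $m'=m$, so $D'=D$.

The Hessian on one cell is nonnegative too. A null vector lies in $\ker L$ and has $\rho_1+\rho_2=0$. Its two amplitudes $z_\pm$ therefore obey
\begin{equation}
C_+\re z_++C_-\re z_-=0,\qquad C_-z_++C_+z_-^*=0.
\end{equation}
The solutions are the real multiples of $i\psi$ and, if $D=0$, also those of
\begin{equation}
\psi^\sharp=C_-u_+e^{ip_+x}-C_+u_-e^{ip_-x}.\label{sharp}
\end{equation}
The direction $\psi^\sharp$ changes $m$, so it is not a null vector when $g_s>0$.

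The Hessian is a compact perturbation of a form equivalent to the $H^1$ norm. It is thus invertible once the phase and the norm are fixed. After the Bloch factor is removed, $\mathcal E$ is a polynomial in the wave function and the parameters. The analytic implicit function theorem gives the continuation.

Finally, multiplying a minimizer by $e^{iqx}$ gives
\begin{equation}
E(k+q)\le E(k)+qJ+q^2/2 .
\end{equation}
Two minimizers with different currents therefore produce a corner. $\square$

\subsection*{3. Proof of Theorem 3}

Write a Bloch function as $e^{iqx}\chi$, where $\chi$ has quasimomentum 1. Up to terms independent of $\chi$, its energy is
\begin{equation}
F=\ell+\tfrac g2N+qI+P,\label{F}
\end{equation}
where $L$ is the reference operator and
\begin{align}
\ell&=\av{\chi^\dagger L\chi},\qquad I=\av{\chi^\dagger\hat J\chi}=J-q,\nonumber\\
N&=\av{(n-1-S\eta\cos2x)^2},\\
P&=\delta\av s+\tfrac12\sum_{ij}(g_{ij}-g)\av{n_in_j}.\nonumber
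\end{align}
Time reversal, $\chi\to-\sigma_x\chi^*$, preserves $\ell$ and $N$ and reverses $I$ and $s$.

\emph{Two estimates.} Decompose $\chi=\sqrt{1-\varepsilon^2}\,\chi_0+\chi_\perp$. Here $\chi_0\in\ker L$ is normalized, and $\chi_\perp$ is orthogonal to $\ker L$ with norm $\varepsilon$. Then $\varepsilon\le y\equiv\sqrt{\ell/\Delta}$. Let $Z$ be the population difference of the two plane waves in $\chi_0$.

The state $\chi_0$ has $|\hat n(2)|=\frac S2\sqrt{1-Z^2}$ and $I=vZ$. The projectors onto $\chi$ and $\chi_0$ differ by $2\varepsilon$ in trace norm, so
\begin{equation}
\Big||\hat n(2)|-\tfrac S2\sqrt{1-Z^2}\Big|\le2y.\label{est1}
\end{equation}
Since $\hat p$ preserves $\ker L$, the cross term in $I$ is at most $2k_0\varepsilon$. Since $\hat J^2\le2L+1+k_0^2$, the contribution of $\chi_\perp$ is at most $\varepsilon[2\ell+(1+k_0^2)\varepsilon^2]^{1/2}$. Using $\varepsilon\le\min(1,y)$, we get
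\begin{equation}
|I-vZ|\le\Gamma y.\label{est2}
\end{equation}
We also use $N\ge2|\hat n(2)-S\eta/2|^2$ and, for $\alpha,g',b'>0$, the Cauchy--Schwarz bound
\begin{equation}
\Delta y^2+g'\max(\alpha-b'y,0)^2\ge\frac{\alpha^2}{1/g'+b'^2/\Delta}.\label{CS}
\end{equation}

\emph{Part (a).} Here $P=0$. At $\eta=1$ and $q=0$, the only null direction of the Hessian apart from the phase is $\psi^\sharp$, and it changes $Z$. Local minimization at fixed $Z$ is therefore nondegenerate. This Lyapunov--Schmidt reduction gives an analytic function $f(Z,q,\eta)$, whose critical points in $Z$ are all the nearby Bloch waves.

At $q=0$, $f$ is even in $Z$ and nonnegative, and it vanishes on the curve $Z^2+\eta^2=1$ of exact states. Hence
\begin{equation}
f(Z,0,\eta)=c(Z,\eta)(Z^2+\eta^2-1)^2,
\end{equation}
with $c$ analytic and even in $Z$. At $\eta=1$, Eq.~\eqref{est1} gives $|\hat n(2)-S/2|\ge SZ^2/4-2y$. Equation \eqref{CS} then yields
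\begin{equation}
c(0,1)\ge\frac{S^2}{16(1/g+4/\Delta)}>0 .
\end{equation}
Moreover $\partial_qf=I$, so $\partial_Z\partial_qf=v\neq0$ at the threshold. Solving $\partial_Zf=0$ for $q$ gives Eq.~\eqref{curve}, with $a(0,1)=4c(0,1)/v$.

For $\eta\ge1$, $q$ is strictly monotone in $Z$. For $\eta<1$ it has two nondegenerate extrema, at $Z^2\simeq(1-\eta^2)/3$, where
\begin{equation}
|q|\simeq\frac{2|a(0,1)|}{3\sqrt3}(1-\eta^2)^{3/2}.
\end{equation}
Along the curve $dF=I\,dq$, and $I$ is strictly monotone in $Z$. The folds are therefore the two cusps of a swallowtail. Its outer branches cross transversally at the exact pair. The reduction is also analytic in $\delta$ and $G$, so the folds and the crossing persist.

\emph{Part (b).} From $\av{n^2}\le1+S^2\eta^2+2N$ we get $|P|\le\Lambda/2+\gamma N$. Thus
\begin{equation}
F\ge\ell+(g/2-\gamma)N+qI-\Lambda/2.\label{low}
\end{equation}
If $I=0$, Eqs.~\eqref{est1} and \eqref{est2} give $|\hat n(2)|\ge S/2-by$. Apply Eq.~\eqref{CS} with $\alpha=S(1-\eta)/2$, $g'=g-2\gamma$ and $b'=b$. This gives the energy barrier
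\begin{equation}
F\ge B-\Lambda/2\qquad\text{whenever }I=0.\label{barrier}
\end{equation}
The two exact reference states have $I=\pm\bar J$ and $F\le\Lambda/2\pm q\bar J$. Both lie below the barrier when $|q|\bar J<B-\Lambda$.

By Eq.~\eqref{low}, the sublevel sets of $F$ are bounded in $H^1$. The embedding of $H^1$ in the continuous functions on a cell is compact. Consequently $I$ is weakly continuous, $F$ is weakly lower semicontinuous, and $F$ satisfies the Palais--Smale condition on the normalized sphere.

The minima $e_\pm(q)$ of $F$ on $\{\pm I\ge0\}$ are therefore attained. By Eq.~\eqref{barrier} the minimizers have $I\ne0$, so they are Bloch waves. Every path between them crosses $I=0$. The mountain-pass theorem \cite{AR} then gives a third Bloch wave, with $F\ge B-\Lambda/2$.

The functions $e_\pm$ are finite and concave, hence continuous. If $q\bar J>\Lambda$, then
\begin{equation}
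e_-\le\Lambda/2-q\bar J<-\Lambda/2\le e_+ .
\end{equation}
The order is reversed if $q\bar J<-\Lambda$. So $e_+=e_-$ at some $|q|\le\Lambda/\bar J$. The common value is at most $\Lambda/2$, which is below the barrier. There are thus two global minimizers with opposite signs of $I$, and $E$ has a corner. For $g_{11}=g_{22}$ and $\delta=0$, time reversal gives $e_+(0)=e_-(0)$ and exchanges the two minimizers. $\square$

\subsection*{4. Proof of Theorem 4}

\emph{Part (a).} Let $X=\psi_1^*\psi_2$ and $J_j=\re\psi_j^*\Pi_j\psi_j$. Multiplying Eq.~\eqref{comp} by $\psi_j^*$ gives $J_1'=-J_2'=\Omega\im X$. We use the standard substitution $\phi_j=\psi_jf_j$. Integration by parts, with $L\psi=0$, turns $\int\phi^\dagger L\phi$ into the integral of
\begin{align}
&\sum_j\big[\tfrac12n_j|f_j'|^2+J_j\im(f_j^*f_j')\big]\nonumber\\
&-\tfrac\Omega2\re X\,|f_1-f_2|^2-\Omega\im X\,\im(f_1^*f_2).\label{jac}
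\end{align}
Write $f_j=r_j+i\vartheta_j$ and integrate by parts once more:
\begin{align}
Q={}&K[r]+K[\vartheta]+2\int\sum_{ij}g_{ij}n_in_jr_ir_j\nonumber\\
&+\int\Big[2\sum_jJ_jr_j\vartheta_j'+\Omega\im X\,(r_1+r_2)(\vartheta_1-\vartheta_2)\Big].\label{Qh}
\end{align}
Here, for real $f$,
\begin{equation}
K[f]=\int\Big[\tfrac12\sum_jn_jf_j'^2-\tfrac\Omega2\re X\,(f_1-f_2)^2\Big].
\end{equation}
Although $\re X$ may change sign, we claim that
\begin{equation}
K[f]\ge\beta\int(f_1-f_2)^2.\label{K}
\end{equation}

It suffices to prove this on each half-cell $[l\pi/2,(l+1)\pi/2]$. Since $\psi(-x)=\psi(x)^*$, the functions $n_j$ and $\re X$ are even and $\pi$-periodic. Extend $f$ from the half-cell by reflections to an even $\pi$-periodic function, and put $\phi_j=\psi_jf_j$. By Eq.~\eqref{jac}, the mean of the integrand of $K$ over the half-cell equals $\av{\phi^\dagger L\phi}$.

The function $\phi$ has real Fourier coefficients. Its projection onto $\ker L$ is therefore $\lambda_1\psi+\lambda_2\psi^\sharp$ with real $\lambda_{1,2}$, and
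\begin{equation}
\av{\phi^\dagger L\phi}\ge\Delta\av{|\phi-\lambda_1\psi-\lambda_2\psi^\sharp|^2}.
\end{equation}
Equation \eqref{sharp} gives $\im\psi_j^*\psi_j^\sharp=u_{+j}u_{-j}\sin2x$. By Cauchy--Schwarz and the formula for $n$ in Eq.~\eqref{obs},
\begin{equation}
\alpha\equiv\sum_j\Big\langle n_j\Big(\im\frac{\psi_j^\sharp}{\psi_j}\Big)^2\Big\rangle\ge S^2\Big\langle\frac{\sin^22x}n\Big\rangle\ge\frac{S^2}2 .
\end{equation}
The corresponding sum of squared real parts is $1-\alpha$. Let $Y^2=\sum_j\av{n_j(f_j-\lambda_1)^2}$. Separating real and imaginary parts after division by $\psi_j$ gives
\begin{align}
\av{|\phi-\lambda_1\psi-\lambda_2\psi^\sharp|^2}&\ge\big(Y-|\lambda_2|\sqrt{1-\alpha}\big)^2+\alpha\lambda_2^2\nonumber\\
&\ge\alpha Y^2 .
\end{align}
Since $Y^2\ge\frac\nu2\av{(f_1-f_2)^2}$, Eq.~\eqref{K} follows.

Now $|X|\le n/2\le1$, so Eq.~\eqref{K} also gives
\begin{equation}
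\int\sum_jn_j\vartheta_j'^2\le(2+\Omega/\beta)K[\vartheta].\label{T}
\end{equation}
Moreover $|J_j|/\sqrt{n_j}\le|\Pi_j\psi_j|\le\sqrt2(1+2k_0)$, because $|\kappa|<k_0$. By Cauchy--Schwarz, the second line of Eq.~\eqref{Qh} has modulus at most $2\nu\sqrt{2g_LK[\vartheta]}\,\|r\|$, where $\|r\|^2=\int(r_1^2+r_2^2)$.

If $g_{\min}>0$ is the smallest eigenvalue of $G$, the interaction term is at least $2g_{\min}\nu^2\|r\|^2$. Therefore
\begin{align}
Q\ge{}&K[r]+\big(\sqrt{K[\vartheta]}-\nu\sqrt{2g_L}\,\|r\|\big)^2\nonumber\\
&+2\nu^2(g_{\min}-g_L)\|r\|^2\ge0 .
\end{align}

Equation \eqref{Qh} holds for any stationary state whose components have no zeros. By Eqs.~\eqref{K} and \eqref{T}, uniformly small changes of $n_j$, $J_j$ and $X$ change the constants above only slightly. The strict inequality $g_{\min}>g_L$ thus ensures stability of the nearby members of the family.

\emph{Part (b).} Put $\psi^\perp=(-\psi_2^*,\psi_1^*)^T=-\sigma_z\sigma_x\psi^*$. It is orthogonal to $\psi$ at every point and carries the current $-J$. For $\xi=0$ we have $L\sigma_x\psi^*=0$ and $\sigma_zL\sigma_z=L-\Omega\sigma_x$. Hence
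\begin{equation}
\av{\psi^{\perp\dagger}L\psi^\perp}=-\Omega\av{\psi^\dagger\sigma_x\psi}=\frac{\Omega^2}{2R}.
\end{equation}
Take $\phi=\zeta(x/M)e^{iJx}\psi^\perp$, where $\zeta$ is real, smooth and compactly supported, with $\int\zeta^2=1$. Then $\rho_1+\rho_2=0$, so the SU(2) interaction drops out of $Q$, and
\begin{equation}
\lim_{M\to\infty}\frac{Q[\phi]}M=\frac{\Omega^2}{2R}-\frac{J^2}2 .
\end{equation}
Since $J^2=v^2(1-\eta^2)$, this is negative under Eq.~\eqref{unst}. $\square$

\end{document}
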